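\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\title{Short Proofs of the Separability and Symmetry Theorems\\ for Painlev\'e Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daud\'e, Kamran and Nicoleau proved that a Painlev\'e metric satisfies the generalized Robertson conditions exactly when its Ricci tensor is block diagonal, and that the Helmholtz equation then separates in groups of variables and has commuting symmetry operators. We give short proofs of these results and of their conformal version. The Ricci tensor is obtained by differentiating the relation between the metric and the St\"ackel matrix twice, and making one curvature computation in which the Christoffel symbols within a block are never needed. The commutation relations follow from a one-line operator identity of a kind known in multiparameter spectral theory. No use is made of Poisson brackets, the Killing--Eisenhart equations, the Hamilton--Jacobi equation or a genericity hypothesis.

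\medskip\noindent
\emph{Key words:} Painlev\'e metrics; Robertson conditions; Ricci tensor; Helmholtz equation; symmetry operators; $R$-separability

\smallskip\noindent
\emph{Mathematics Subject Classification:} 53B21; 70H20; 81Q80
\end{abstract}

\section{Introduction and statement of results}

For a St\"ackel metric, the Helmholtz equation separates into ordinary differential equations under a condition found by Robertson~\cite{Rob}. Eisenhart~\cite{Eis} showed that this condition means that the Ricci tensor is diagonal, and Benenti, Chanu and Rastelli~\cite{BCR1,BCR2} analysed its relation to symmetry operators. Daud\'e, Kamran and Nicoleau~\cite{DKN} extended this theory to Painlev\'e metrics, for which single coordinates are replaced by groups of coordinates. The purpose of this paper is to give simpler proofs of their three main theorems. We first fix the notation and state the theorems, and then compare the proofs with earlier ones.

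As in~\cite{DKN}, everything is smooth and local. We work on a product $U=U_1\times\dots\times U_r$ of connected open sets $U_\alpha\subset\mathbb R^{l_\alpha}$, with $r\ge2$ and $n=l_1+\dots+l_r$. The coordinates $\bx^\alpha=(x^{i_\alpha})$ on $U_\alpha$ form the \emph{block}~$\alpha$. Repeated Latin indices are summed, while sums over Greek indices are always written out. A \emph{generalized St\"ackel matrix} is an invertible $r\times r$ matrix of functions $S=(s_{\alpha\beta})$ whose $\alpha$-th row $S_\alpha$ depends only on $\bx^\alpha$. The cofactor $s^{\alpha\beta}$ of $s_{\alpha\beta}$ is therefore independent of~$\bx^\alpha$.

\begin{Definition}
A \emph{Painlev\'e metric} is a metric of the form
\begin{equation}\label{metric}
g=\sum_{\alpha=1}^r h_\alpha^{-1}G_\alpha,\qquad h_\alpha=\frac{s^{\alpha1}}{\det S}>0,
\end{equation}
where $S$ is a generalized St\"ackel matrix and $G_\alpha$ is a Riemannian metric on $U_\alpha$.
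\end{Definition}

Thus $h=(h_1,\dots,h_r)$ is the first row of $S^{-1}$. With $G^\beta=G_\beta^{-1}$, each row of $S^{-1}$ gives a tensor and an operator
\[
K_{(\alpha)}=\sum_{\beta=1}^r\frac{s^{\beta\alpha}}{\det S}\,G^\beta,\qquad
\Delta_{K_{(\alpha)}}=\nabla_i\big(K_{(\alpha)}^{ij}\nabla_j\big),
\]
and $\Delta_{K_{(1)}}$ is the Laplace--Beltrami operator $\Delta_g$. Define $\sigma_\alpha$ and $\psi$ by
\begin{equation}\label{psi}
h_\alpha=e^{-2\sigma_\alpha},\qquad
\psi=\sum_{\alpha=1}^r l_\alpha\sigma_\alpha-\log|\det S|
=\log\frac{|\det S|^{n/2-1}}{|s^{11}|^{l_1/2}\cdots|s^{r1}|^{l_r/2}},
\end{equation}
and put
\[
\gamma_{i_\beta}=-\partial_{i_\beta}\big(\psi+\log|s^{\beta1}|\big)=-\partial_{i_\beta}\psi,\qquad
\gamma^{j_\beta}=(G^\beta)^{i_\beta j_\beta}\gamma_{i_\beta},\qquad
B_\beta=-\Delta_{G_\beta}+\gamma^{j_\beta}\partial_{j_\beta}.
\]

\begin{Definition}
The \emph{generalized Robertson conditions} are
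\begin{equation}\label{Rob}
\partial_{j_\alpha}\gamma_{k_\beta}=0\qquad\text{for all }\alpha\ne\beta\text{ and all }j_\alpha,\ k_\beta.
\end{equation}
\end{Definition}

The operator $B_\beta$ always differentiates in $\bx^\beta$ only. The conditions~\eqref{Rob} say that its coefficients also depend on $\bx^\beta$ only. The first theorem concerns separability and the geometric meaning of these conditions.

\begin{Theorem}[{\cite[Theorem~1.4]{DKN}}]\label{thm1}
Let $g$ be a Painlev\'e metric.
\begin{enumerate}
\item[$1)$] Assume \eqref{Rob}, and let $A\subset\mathbb R^r$ be any bounded open set. Near each point of $U$, the Helmholtz equation $-\Delta_gu=\lambda u$ has a smooth family of solutions
\begin{equation}\label{product}
u=\prod_{\beta=1}^r u_\beta(\bx^\beta;a),\qquad u_\beta>0,\qquad a=(a_1,\dots,a_r)\in A,\quad a_1=\lambda,
\end{equation}
which satisfies the separated equations and the rank condition
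\begin{equation}\label{sep}
B_\beta u_\beta=\Big(\sum_{\alpha=1}^r s_{\beta\alpha}a_\alpha\Big)u_\beta,\qquad
\det\Big(\partial_{a_\alpha}\frac{B_\beta u_\beta}{u_\beta}\Big)\ne0.
\end{equation}
\item[$2)$] The conditions \eqref{Rob} hold if and only if the Ricci tensor is block diagonal. More precisely,
\begin{equation}\label{Ricci}
\Ric(\partial_{j_\alpha},\partial_{k_\beta})=\tfrac32\,\partial_{j_\alpha}\gamma_{k_\beta}\qquad\text{for }\alpha\ne\beta.
\end{equation}
\end{enumerate}
\end{Theorem}

The second theorem provides the symmetry operators.

\begin{Theorem}[{\cite[Theorem~1.5]{DKN}}]\label{thm2}
If a Painlev\'e metric satisfies \eqref{Rob}, then the operators $\Delta_g,\Delta_{K_{(2)}},\dots,\Delta_{K_{(r)}}$ are linearly independent and commute pairwise. The solutions \eqref{product}--\eqref{sep} satisfy $-\Delta_{K_{(\alpha)}}u=a_\alpha u$ for $1\le\alpha\le r$.
\end{Theorem}

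The third theorem treats conformal deformations and does not assume \eqref{Rob}. Set
\[
R=e^{-\psi/2},\qquad
P_\beta=-\tfrac12\partial_{j_\beta}\gamma^{j_\beta}-\tfrac14\gamma^{j_\beta}\partial_{j_\beta}\log|G_\beta|
+\tfrac14(G_\beta)_{i_\beta j_\beta}\gamma^{i_\beta}\gamma^{j_\beta},
\]
where $|G_\beta|$ is the determinant of $G_\beta$.

\begin{Theorem}[{\cite[Theorem~1.6]{DKN}}]\label{thm3}
Let $g$ be a Painlev\'e metric, let $\lambda$ and $a_1$ be constants, and let $\phi_\beta=\phi_\beta(\bx^\beta)$ be arbitrary functions. Suppose that $c>0$ satisfies
\begin{equation}\label{eqc}
\Delta_gc^{n-2}-\lambda c^{n+2}+\Big(a_1+\sum_{\beta=1}^r h_\beta(P_\beta-\phi_\beta)\Big)c^{n-2}=0.
\end{equation}
Then $u=c^{2-n}Rw$ solves $-\Delta_{c^4g}u=\lambda u$ if and only if
\begin{equation}\label{eqw}
\sum_{\beta=1}^r h_\beta\big({-\Delta_{G_\beta}}+\phi_\beta\big)w=a_1w.
\end{equation}
The latter equation is separable as in Theorem~$\ref{thm1}$, with $-\Delta_{G_\beta}+\phi_\beta$ in place of $B_\beta$.
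\end{Theorem}

\begin{Remark}
Two signs differ from the statements printed in~\cite{DKN}. The eigenvalue equations appear there as $\Delta_{K_{(\alpha)}}u=a_\alpha u$ for $\alpha\ge2$, which is our statement after replacing these $a_\alpha$ by $-a_\alpha$. The large parenthesis in \eqref{eqc} is preceded there by a minus sign, and this needs correcting. Indeed, if $S$ is constant, $c=1$ and $\phi_\beta=0$, then \eqref{eqw} is the Helmholtz equation when $a_1=\lambda$, whereas the minus sign would give $a_1=-\lambda$.
\end{Remark}

The proofs in~\cite{DKN} are the only earlier ones we know for blocks of arbitrary dimension. There, the Ricci formula rests on generalized Levi-Civita conditions. These are derived from Poisson commutation through the Killing--Eisenhart equations, under a genericity hypothesis which is then removed using Hamilton--Jacobi theory \cite[Sections~3 and~4]{DKN}. The Ricci tensor is next expanded in Christoffel symbols, including those within the blocks \cite[Section~6.1]{DKN}. The commutators are expanded order by order, and their first-order part is identified with the divergence of an auxiliary tensor \cite[Section~6.2]{DKN}.

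Here the Levi-Civita conditions are simply the mixed second derivative of $hS=(1,0,\dots,0)$. The main simplification is Lemma~\ref{curv}, which computes the curvature only modulo the two vector fields on which $\Ric$ is evaluated. One computation then serves for all blocks, and the only covariant derivative within a block comes with coefficient zero. For the operators, we multiply by $S$ before composing, so that no coefficient has to be differentiated. Apart from basic Riemannian geometry, we quote only textbook facts on the linear Dirichlet problem, and these only to solve the separated equations.

Several of the ideas come from earlier work. For $r=n$, the formula of Lemma~\ref{curv} and the use of the separability conditions to remove the quadratic terms of the curvature are due to Eisenhart~\cite{Eis}. Formula~\eqref{conn} is a case of the known connection of a twisted product~\cite{MRS}. Chanu and Rastelli~\cite{CR19} state the block Levi-Civita conditions and use the first derivative of $hS$. The commutation argument is a shortened form of that of Mayer and Ushveridze \cite[Section~3.3]{MU}, with products in place of commutators; see also \cite{Atk,BT,ER} for this principle. The cancellation of $\det S$ in Lemma~\ref{ops} is used for $r=n$ by Kress and Matveev~\cite{KM}, who then deduce commutativity from Poisson commutation. Removing first-order terms by a factor $R$ is the usual method of $R$-separation \cite{CR06,DKN}. What we need from these sources is proved below.

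\section{The generalized Levi-Civita conditions and the curvature}

In this section $g$ is any Painlev\'e metric, and $X$, $Y$ are coordinate vector fields in two different blocks $\alpha$, $\beta$ respectively. We begin with the generalized Levi-Civita conditions.

\begin{Lemma}\label{LC}
For every $1\le\mu\le r$,
\begin{equation}\label{eqLC}
(Y\sigma_\alpha-Y\sigma_\mu)(X\sigma_\mu)+(X\sigma_\beta)(Y\sigma_\mu)=-\tfrac12XY\sigma_\mu.
\end{equation}
\end{Lemma}

\begin{proof}
The row vector $hS=\sum_\mu h_\mu S_\mu$ is constant, and $S_\mu$ depends only on $\bx^\mu$. Applying $X$, $Y$ and $XY$ gives
\[
(Xh)S=-h_\alpha XS_\alpha,\qquad (Yh)S=-h_\beta YS_\beta,\qquad
(XYh)S=-(Yh_\alpha)XS_\alpha-(Xh_\beta)YS_\beta.
\]
Insert the first two equations in the third and cancel $S$:
\[
XYh=(Y\log h_\alpha)\,Xh+(X\log h_\beta)\,Yh.
\]
Since $h_\mu=e^{-2\sigma_\mu}$, the $\mu$-th component of this equation, divided by $4h_\mu$, is \eqref{eqLC}.
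\end{proof}

The left-hand side of \eqref{eqLC} is exactly the quadratic expression that occurs in the curvature. For coordinate fields we write $\mathcal R(Z,X)Y=\nabla_Z\nabla_XY-\nabla_X\nabla_ZY$, so that $\Ric(X,Y)$ is the trace of $Z\mapsto\mathcal R(Z,X)Y$. The sign $\equiv$ denotes equality modulo the span of $X$ and $Y$.

\begin{Lemma}\label{curv}
If $Z$ is a coordinate vector field in a block $\mu\ne\beta$, possibly $\mu=\alpha$, then
\[
\mathcal R(Z,X)Y\equiv-\tfrac32(XY\sigma_\mu)\,Z.
\]
\end{Lemma}

\begin{proof}
We have $g=\sum_\nu e^{2\sigma_\nu}G_\nu$ and $g(X,Y)=0$. For any coordinate field $W$, the Koszul formula thus reads
\[
2g(\nabla_XY,W)=Yg(X,W)+Xg(Y,W)=2(Y\sigma_\alpha)g(X,W)+2(X\sigma_\beta)g(Y,W).
\]
Hence coordinate fields in different blocks satisfy
\begin{equation}\label{conn}
\nabla_XY=(Y\sigma_\alpha)X+(X\sigma_\beta)Y.
\end{equation}
Using this for the pairs $(X,Y)$ and $(Z,Y)$, we get
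\[
\nabla_Z\nabla_XY\equiv(Y\sigma_\alpha)\nabla_ZX+(X\sigma_\beta)(Y\sigma_\mu)Z,\qquad
\nabla_X\nabla_ZY\equiv(Y\sigma_\mu)\nabla_XZ+(XY\sigma_\mu)Z.
\]
As $\nabla_ZX=\nabla_XZ$, the difference is
\[
\mathcal R(Z,X)Y\equiv(Y\sigma_\alpha-Y\sigma_\mu)\nabla_XZ+\big[(X\sigma_\beta)(Y\sigma_\mu)-XY\sigma_\mu\big]Z.
\]
Here $\nabla_XZ$ may be replaced by $(X\sigma_\mu)Z$: if $\mu\ne\alpha$ this follows from \eqref{conn}, and if $\mu=\alpha$ its coefficient is zero. By \eqref{eqLC}, the coefficient of $Z$ is then $-\frac12XY\sigma_\mu-XY\sigma_\mu$.
\end{proof}

\section{The block operators and the separated equations}

Put $T_\alpha=-\Delta_{K_{(\alpha)}}$, and let $\dv_\beta$ and $\grad_\beta$ be the divergence and gradient of $G_\beta$, acting in the variables $\bx^\beta$. The definition of $B_\beta$ can be written
\begin{equation}\label{Bdiv}
B_\beta u=-e^{-\psi}\dv_\beta\big(e^\psi\grad_\beta u\big).
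\end{equation}
The two families of operators are related by the St\"ackel matrix, whether or not \eqref{Rob} holds.

\begin{Lemma}\label{ops}
For every Painlev\'e metric,
\begin{equation}\label{BST}
T_\alpha=\sum_{\beta=1}^r(S^{-1})_{\alpha\beta}B_\beta,\qquad\text{or equivalently}\qquad
B_\beta=\sum_{\alpha=1}^r s_{\beta\alpha}T_\alpha.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{metric} and \eqref{psi}, $|g|^{1/2}=e^\psi|\det S|\prod_\mu|G_\mu|^{1/2}$. Substitute this in
\[
T_\alpha u=-|g|^{-1/2}\sum_{\beta=1}^r\partial_{i_\beta}\Big(|g|^{1/2}\frac{s^{\beta\alpha}}{\det S}(G^\beta)^{i_\beta j_\beta}\partial_{j_\beta}u\Big).
\]
Inside the derivative, $\det S$ cancels up to its constant sign. The factors $s^{\beta\alpha}$ and $|G_\mu|^{1/2}$, $\mu\ne\beta$, are independent of $\bx^\beta$ and can be taken outside. By \eqref{Bdiv}, the $\beta$-th term becomes $(s^{\beta\alpha}/\det S)B_\beta u$.
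\end{proof}

To solve the separated equations for arbitrary values of the parameters, we use the following standard consequence of elliptic theory.

\begin{Lemma}\label{exist}
Let $B=-b^{ij}\partial_i\partial_j+b^i\partial_i$, with $(b^{ij})$ positive definite, and $V_a=v_0+\sum_{\alpha}a_\alpha v_\alpha$ have smooth coefficients near $0\in\mathbb R^l$. Let $A\subset\mathbb R^r$ be bounded and open. On a small ball $\Omega$ about $0$, the equation $Bu=V_au$ has a positive solution which is smooth in $(x,a)\in\Omega\times A$.
\end{Lemma}

\begin{proof}
Let $\Omega=\{|x|<\varepsilon\}$ and $\rho=\varepsilon^2-|x|^2$. There is a $\kappa>0$ such that $B\rho\ge\kappa$ on $\Omega$ for all small $\varepsilon$. If $f\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$, the weak maximum principle \cite[Theorem~3.1]{GT} gives $\kappa^{-1}\|Bf\|_\infty\,\rho\pm f\ge0$, and so
\begin{equation}\label{max}
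\|f\|_\infty\le\varepsilon^2\kappa^{-1}\|Bf\|_\infty.
\end{equation}
Fix $\varepsilon$ with $\varepsilon^2\kappa^{-1}\|V_a\|_\infty\le\frac13$ for all $a\in A$. By \eqref{max}, the Dirichlet problem for $B-V_a$ has trivial kernel. A second-order elliptic operator with smooth real coefficients on $\overline\Omega$ and trivial Dirichlet kernel is an isomorphism
\[
\big\{f\in C^{k+2,1/2}(\overline\Omega):f|_{\partial\Omega}=0\big\}\longrightarrow C^{k,1/2}(\overline\Omega)
\]
for every $k\ge0$ (see \cite[Theorems~6.15 and~6.19]{GT}; for $l=1$ this is elementary). Since inversion of operators is smooth, $f_a=(B-V_a)^{-1}V_a$ is smooth in $(x,a)$. From $Bf_a=V_a(1+f_a)$ and \eqref{max} we get $\|f_a\|_\infty\le\frac13(1+\|f_a\|_\infty)$, that is, $\|f_a\|_\infty\le\frac12$. Take $u=1+f_a$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm1}}

1) Under \eqref{Rob}, the $\beta$-th separated equation in \eqref{sep} involves only $\bx^\beta$, so Lemma~\ref{exist} provides a positive solution $u_\beta(\bx^\beta;a)$. The product $u$ satisfies $B_\beta u=(Sa)_\beta u$ for every $\beta$, and \eqref{BST} gives
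\begin{equation}\label{eigen}
T_\alpha u=a_\alpha u,\qquad1\le\alpha\le r.
\end{equation}
The case $\alpha=1$ is the Helmholtz equation. The determinant in \eqref{sep} equals $\det S$, which is not zero.

\medskip
2) Let $X=\partial_{j_\alpha}$ and $Y=\partial_{k_\beta}$ with $\alpha\ne\beta$. Then $\Ric(X,Y)=\sum_\mu t_\mu$, where
\[
t_\mu=g^{p_\mu q_\mu}\,g\big(\mathcal R(\partial_{p_\mu},X)Y,\partial_{q_\mu}\big)
\]
is the trace of the $\mu$-th diagonal block of the map $Z\mapsto\mathcal R(Z,X)Y$. For $\mu\ne\beta$, Lemma~\ref{curv} shows that each diagonal entry of this block is $-\frac32XY\sigma_\mu$, except the entry for $Z=X$, which is zero because $\mathcal R(X,X)=0$. Therefore
\[
t_\mu=-\tfrac32\,l_\mu XY\sigma_\mu\quad(\mu\ne\alpha,\beta),\qquad
t_\alpha=-\tfrac32(l_\alpha-1)XY\sigma_\alpha.
\]
By the symmetries of the curvature tensor, each $t_\mu$ is symmetric in $X$ and $Y$. Exchanging their roles gives $t_\beta=-\frac32(l_\beta-1)XY\sigma_\beta$. Finally, $Xs^{\alpha1}=Ys^{\beta1}=0$ implies $XY\sigma_\alpha=XY\sigma_\beta=\frac12XY\log|\det S|$. Summing, we obtain
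\[
\Ric(X,Y)=-\tfrac32XY\Big(\sum_{\mu=1}^r l_\mu\sigma_\mu-\log|\det S|\Big)=-\tfrac32XY\psi,
\]
which is \eqref{Ricci}.\qed

\subsection{Proof of Theorem \ref{thm2}}

For $\alpha\ne\beta$, the operator $B_\alpha$ commutes with multiplication by $s_{\beta\nu}(\bx^\beta)$. Using \eqref{BST} twice,
\[
B_\alpha B_\beta=\sum_\nu s_{\beta\nu}B_\alpha T_\nu=\sum_{\mu,\nu}s_{\alpha\mu}s_{\beta\nu}T_\mu T_\nu.
\]
Subtracting the same identity with $\alpha$ and $\beta$ exchanged gives
\begin{equation}\label{comm}
[B_\alpha,B_\beta]=\sum_{\mu,\nu}s_{\alpha\mu}s_{\beta\nu}[T_\mu,T_\nu].
\end{equation}
This also holds for $\alpha=\beta$, when both sides vanish by antisymmetry. Under \eqref{Rob} the left-hand side is always zero, because different $B_\alpha$ involve disjoint sets of variables. Thus for every function $f$, the matrix $C=([T_\mu,T_\nu]f)$ satisfies $SCS^{\mathsf T}=0$, and so $C=0$.

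The operators are linearly independent because their symbols $K_{(\alpha)}$ are, $S^{-1}$ being invertible. The eigenvalue equations are \eqref{eigen}.\qed

\begin{Remark}
Under \eqref{Rob}, every nowhere vanishing product solution $u=\prod_\beta u_\beta(\bx^\beta)$ of the Helmholtz equation satisfies the separated equations, and hence \eqref{eigen}. To see this, define a column of functions $a$ by $(Sa)_\beta=B_\beta u_\beta/u_\beta$, so that $a_1=\lambda$ by \eqref{BST}. If $X$ is a coordinate field in the block $\alpha$, then $S(Xa)$ vanishes outside its $\alpha$-th entry. That entry vanishes too, since $hS(Xa)=Xa_1=0$ and $h_\alpha\ne0$. Hence $a$ is constant.
\end{Remark}

\subsection{Proof of Theorem \ref{thm3}}

For any metric and any function $f>0$, taking the divergence of $f^2\grad(v/f)=f\grad v-v\grad f$ gives
\begin{equation}\label{gauge}
f^{-1}\dv\big(f^2\grad(v/f)\big)=\Delta v-\frac{\Delta f}{f}\,v.
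\end{equation}
We apply this twice. First take the metric $g$ and $f=c^{n-2}$. Since $\Delta_{c^4g}u=c^{-2n}\dv_g(c^{2n-4}\grad_gu)$, we find
\[
c^{n+2}\Delta_{c^4g}(c^{2-n}v)=(\Delta_g-q)v,\qquad q=c^{2-n}\Delta_gc^{n-2}.
\]
Next take $G_\beta$ and $f=e^{\psi/2}=R^{-1}$. Then $f^{-1}\Delta_{G_\beta}f=\frac12\Delta_{G_\beta}\psi+\frac14|\grad_\beta\psi|_{G_\beta}^2=P_\beta$, so \eqref{Bdiv} gives
\begin{equation}\label{conj}
R^{-1}B_\beta(Rw)=(-\Delta_{G_\beta}+P_\beta)w.
\end{equation}
As $-\Delta_g=\sum_\beta h_\beta B_\beta$ by Lemma~\ref{ops}, the two formulas combine to
\[
c^{n+2}R^{-1}(-\Delta_{c^4g}-\lambda)(c^{2-n}Rw)=\sum_\beta h_\beta(-\Delta_{G_\beta}+P_\beta)w+(q-\lambda c^4)w.
\]
Equation \eqref{eqc} says that $q-\lambda c^4=-a_1+\sum_\beta h_\beta(\phi_\beta-P_\beta)$. The right-hand side therefore vanishes exactly when \eqref{eqw} holds.

Lemma~\ref{exist} provides positive solutions $w_\beta(\bx^\beta;a)$ of $(-\Delta_{G_\beta}+\phi_\beta)w_\beta=(Sa)_\beta w_\beta$. Their product solves \eqref{eqw} because $hSa=a_1$, and the determinant in the rank condition is again $\det S$.\qed

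\section{Perspectives and open problems}

We close with two observations which follow from the proofs.

\begin{itemize}
\item Definiteness of the metrics $G_\beta$ was used only in Lemma~\ref{exist}. The Ricci formula and the commutation relations therefore hold in every signature.

\item The identity \eqref{comm} holds for every Painlev\'e metric, so the $T_\alpha$ commute pairwise if and only if the $B_\alpha$ do. By \eqref{conj}, for $\alpha\ne\beta$ we have
\[
R^{-1}[B_\alpha,B_\beta]R=[\Delta_{G_\beta},P_\alpha]-[\Delta_{G_\alpha},P_\beta],
\]
an operator with first-order part $2\grad_\beta P_\alpha-2\grad_\alpha P_\beta$. Hence the $\Delta_{K_{(\alpha)}}$, $1\le\alpha\le r$, commute pairwise exactly when each $P_\beta$ depends only on $\bx^\beta$. This is the block form of the pre-Robertson condition of~\cite{BCR2}, and it is strictly weaker than \eqref{Rob}. For example, take two Euclidean blocks of dimension three and
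\[
S=\begin{pmatrix}x^1&-1\\x^4&1\end{pmatrix},\qquad x^1,x^4>0.
\]
Then $e^{\psi/2}=x^1+x^4$, so $P_1=P_2=0$, while $\partial_1\partial_4\psi\ne0$. It would be interesting to describe all Painlev\'e metrics whose operators commute although the Ricci tensor is not block diagonal.
\end{itemize}

\end{document}
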